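\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ass}[prop]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathfrak Z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\db}{\bar\partial}
\newcommand{\ii}{\mathbf i}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\ve}{\varepsilon}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Beta}{Beta}

\begin{document}

\title{Tracy-Widom fluctuations of the inhomogeneous Beta polymer in all directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

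\begin{abstract}
We prove that the free energy of the Beta polymer with column, row and diagonal parameters has GUE Tracy-Widom fluctuations in the whole large deviation range of directions. This settles a conjecture of Korotkikh, and it is new already for the homogeneous model. The limit theorem is uniform in the direction: for the Beta random walk of length $t$ it holds whenever the distance from the target to the edge of the light cone tends to infinity and its distance to the mean position is much larger than $t^{3/4}$. The proof uses a flexible family of Fredholm determinant formulas over planar domains and a comparison principle for level curves of the digamma function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
KPZ universality predicts that the free energy of a planar directed polymer of length $t$ fluctuates on the scale $t^{1/3}$ according to the GUE Tracy-Widom law \cite{TW94}. For a random walk in a space-time random environment, the same is expected of the logarithm of the quenched probability to travel with a non-typical velocity. The \emph{Beta polymer} of Barraquand and Corwin \cite{BC17} is an exactly solvable model of both kinds. Korotkikh \cite{Kor} showed that it remains solvable when three families of parameters are attached to the columns, rows and diagonals of the lattice.

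In spite of the exact formulas, the prediction has been confirmed only far from the typical direction. For $\Beta(\alpha,\beta)$ weights the directions are labelled by $\theta\in(0,\infty)$, where $\theta\to0$ is the edge of the light cone and $\theta\to\infty$ is the typical velocity. The Tracy-Widom limit was proved in \cite{BC17} for $\alpha=\beta=1$ and $\theta<\frac12$. It was extended in \cite[Theorem 8.4]{Kor} to $\alpha=1$ with $\beta$ depending on the diagonal, still for $\theta<\frac12$, and the general statement was posed there as Conjecture 8.2. Oviedo, Panizo and Ram\'irez \cite{OPR} treated all homogeneous models for $\theta<\min(\frac12,0.72\alpha)$. More recently, \cite{GRSZ} obtained Tracy-Widom limits in general environments for point-to-point probabilities at distance $t^a$, $a<\frac37$, from the edge. At the opposite end, at distance of order $t^{3/4}$ from the mean, the fluctuations are described by the KPZ equation \cite{LDT,BLD,DDP}.

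There are two obstacles to a complete result. The steepest descent method needs a closed contour through a critical point, and the circle used in \cite{BC17,Kor,OPR} is a descent contour only for some parameters. Moreover, a contour of width larger than $1$ meets its own integer translates and produces extra residues, which can be exponentially large. Related difficulties were overcome for the log-Gamma polymer in \cite{BCD}, where an unbounded contour is available. For sticky Brownian motions, the first one was handled in \cite{BR} with an implicitly defined contour.

In this work we remove both obstacles. Below we describe the model and the results.

\subsection{Main results: a uniform limit theorem}
Let $0\le X<Y$ be integers and let $\sigma_0,\dots,\sigma_X$, $\rho_1,\dots,\rho_Y$, $\omega_1,\dots,\omega_{Y-X}$ be real numbers with $\omega_d<\rho_j<\sigma_i$ for all $i,j,d$. Take independent $\eta_{i,j}\sim\Beta(\sigma_i-\rho_j,\rho_j-\omega_{j-i})$ and define the partition function by
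\[
\Z_{i,i}=1,\qquad \Z_{0,j}=\eta_{0,1}\cdots\eta_{0,j},\qquad \Z_{i,j}=\eta_{i,j}\Z_{i,j-1}+(1-\eta_{i,j})\Z_{i-1,j-1}\quad(0<i<j).
\]
Equivalently, $\Z_{X,Y}$ is the quenched probability that a walk in the environment $\eta$, started at $(X,Y)$, makes at most $X$ diagonal steps out of $Y$. We consider sequences of such models. The parameters may change arbitrarily along the sequence, subject to the following condition.

\begin{ass}\label{ass}
There is a fixed $\kappa>0$ such that $\sigma_i-\rho_j\ge\kappa$, $\rho_j-\omega_d\ge\kappa$ and $\sigma_i-\omega_d\le\kappa^{-1}$ for all $i,j,d$.
\end{ass}

Let $\theta>\max_i\sigma_i$ solve
\begin{equation}\label{crit}
\sum_{i=0}^X\Psi_1(\theta-\sigma_i)-\sum_{j=1}^Y\Psi_1(\theta-\rho_j)+\sum_{d=2}^{Y-X}\Psi_1(\theta-\omega_d)=0,
\end{equation}
where $\Psi_k$ are the polygamma functions. The parameter $\omega_1$ is left out so that the numbers of positive and negative terms agree. Set $\Delta=\theta-\max_i\sigma_i$ and
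\begin{equation}\label{constants}
\begin{aligned}
\cI&=\sum_{i=0}^X\Psi(\theta-\sigma_i)-\sum_{j=1}^Y\Psi(\theta-\rho_j)+\sum_{d=1}^{Y-X}\Psi(\theta-\omega_d),\\
2\fs^3&=-\sum_{i=0}^X\Psi_2(\theta-\sigma_i)+\sum_{j=1}^Y\Psi_2(\theta-\rho_j)-\sum_{d=2}^{Y-X}\Psi_2(\theta-\omega_d).
\end{aligned}
\end{equation}
We will see in Lemma \ref{Wlem} that $\fs>0$.

\begin{theo}\label{main}
Consider a sequence of models satisfying Assumption \ref{ass}, each with a solution $\theta>\max_i\sigma_i$ of \eqref{crit}. If $\fs\cdot\min(1,\Delta)\to\infty$, then for every $r\in\mathbb R$
\[
\PP\left(\frac{\ln\Z_{X,Y}+\cI}{\fs}\le r\right)\to F_{GUE}(r).
\]
\end{theo}

The hypothesis says that the scale of the fluctuations diverges and that no $\sigma_i$ lies in the critical window of width $\fs^{-1}$ around $\theta$.

\subsection{Main results: Korotkikh's conjecture and the Beta random walk}
Fix finitely many values $\bar\omega_d<\bar\rho_j<\bar\sigma_i$ and probability vectors $(\alpha_i)$, $(\beta_j)$, $(\gamma_d)$. For $\theta>\max_i\bar\sigma_i$ write
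\[
\mathsf S_k=\sum_i\alpha_i\Psi_k(\theta-\bar\sigma_i),\qquad \mathsf R_k=\sum_j\beta_j\Psi_k(\theta-\bar\rho_j),\qquad \mathsf W_k=\sum_d\gamma_d\Psi_k(\theta-\bar\omega_d),
\]
\[
x=\mathsf R_1-\mathsf W_1,\quad y=\mathsf S_1-\mathsf W_1,\quad I=x\mathsf S_0-y\mathsf R_0+(y-x)\mathsf W_0,\quad 2c^3=-x\mathsf S_2+y\mathsf R_2-(y-x)\mathsf W_2.
\]
By \cite[Proposition 8.1]{Kor}, $c>0$, and as $\theta$ grows the slope $x/y$ increases from $0$ to the typical slope $\frac{\sum\beta_j\bar\rho_j-\sum\gamma_d\bar\omega_d}{\sum\alpha_i\bar\sigma_i-\sum\gamma_d\bar\omega_d}$.

\begin{cor}[Conjecture 8.2 of \cite{Kor}]\label{conjcor}
Suppose that the parameters of $\Z_{\lfloor xt\rfloor,\lfloor yt\rfloor}$ take the values $\bar\sigma_i$, $\bar\rho_j$, $\bar\omega_d$, with multiplicities $\alpha_ixt+O(1)$, $\beta_jyt+O(1)$, $\gamma_d(y-x)t+O(1)$ respectively. Then for every $\theta>\max_i\bar\sigma_i$
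\[
\lim_{t\to\infty}\PP\left(\frac{\ln\Z_{\lfloor xt\rfloor,\lfloor yt\rfloor}+It}{ct^{1/3}}\le r\right)=F_{GUE}(r).
\]
\end{cor}

For the homogeneous model the hypothesis of Theorem \ref{main} becomes explicit.

\begin{cor}\label{homcor}
Fix $\alpha,\beta>0$, let $\sigma_i=0$, $\rho_j=-\alpha$, $\omega_d=-\alpha-\beta$, and set $p=\frac{\beta}{\alpha+\beta}$. The conclusion of Theorem \ref{main} holds along any sequence $(X,Y)$ such that
\[
X\to\infty\qquad\text{and}\qquad \frac{pY-X}{Y^{3/4}}\to+\infty.
\]
\end{cor}

The other tail of the walk is obtained by exchanging $\alpha$ and $\beta$. We do not prove a converse, but the two excluded regimes are those where other laws are known to appear in closely related settings: the top eigenvalue of a finite GUE matrix for bounded $X$ \cite{GRSZ}, and the KPZ equation on the scale $Y^{3/4}$ \cite{BLD,DDP}. Also, Assumption \ref{ass} excludes the intermediate disorder regime $\alpha,\beta\to\infty$, which is studied in \cite{OPR} for $\theta<\frac12$.

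Let us indicate the idea of the proof. The known Fredholm determinant for the Laplace transform of $\Z_{X,Y}$ is a sum over strings $v,v+1,\dots,v+n-1$, with $v$ on one small contour. Theorem \ref{planar} lets the strings of different lengths start on different, large curves. We then choose these curves so that a certain reference function takes equal values at $v$ and at $v+n$. A comparison of level curves shows that all such strings are exponentially small, except for those starting near the critical point. Using $\db$-derivatives of cutoff functions in place of contours is in the spirit of \cite{MM}, and Fredholm determinants over planar domains were studied in \cite{BGO}. We use no results from these two papers.

\subsection{Layout of the paper}
Section \ref{fredSect} contains the determinantal formula. In Section \ref{hSect} we study the function in the exponent of the kernel. Section \ref{limitSect} proves Theorem \ref{main} and its corollaries. One inequality for polygamma functions is postponed to Appendix \ref{app}.

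\subsection{Notation}
We write $\Psi=\Psi_0=\Gamma'/\Gamma$, so that $\Psi_k(z)=\sum_{m\ge0}(-1)^{k+1}k!\,(z+m)^{-k-1}$ for $k\ge1$. The open upper half-plane is $\mathbb H$. For $z=a+b\ii$ we set $\db=\frac12(\partial_a+\ii\partial_b)$, and $d^2z$ is the area measure. Null sets are ignored; in particular, the gradient of a Lipschitz function vanishes on each of its level sets. Fredholm determinants are defined by the series
\[
\det(I+K)=\sum_{l\ge0}\frac1{l!}\int\det[K(v_i,v_j)]_{i,j=1}^l,
\]
with the measure $\frac{dv}{2\pi\ii}$ on contours and $d^2v$ on planar sets.

The letters $\Lambda$ and $\lambda$ denote large and small positive constants, which may change from line to line. They may depend on $\kappa$ and $r$ but not on the member of the sequence of models, and estimates are claimed for all sufficiently late members. Statements of \cite{Kor} are numbered as in its arXiv version.

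\section{Laplace transform and planar Fredholm determinants}\label{fredSect}

In this section the model is fixed and Assumption \ref{ass} is not needed. Set
\[
g(z)=\frac{\prod_{i}\Gamma(z-\sigma_i)\prod_{d}\Gamma(z-\omega_d)}{\prod_{j}\Gamma(z-\rho_j)},\qquad f(z)=\frac{g(z)}{g(z+1)}=\frac{\prod_j(z-\rho_j)}{\prod_i(z-\sigma_i)\prod_d(z-\omega_d)},
\]
\[
E_n(v)=u^nf(v)f(v+1)\cdots f(v+n-1)=u^n\frac{g(v)}{g(v+n)}.
\]
The only input from integrability is the following formula, which rests on the contour shift argument of \cite{BC14}.

\begin{prop}[{\cite[Proposition 7.4]{Kor}}]\label{small}
Let $\mathcal C$ be a positively oriented circle of radius less than $\frac12$ with all $\sigma_i$ inside it and all $\omega_d$ to its left. Then for every $u\in\mathbb C$ we have $\E[e^{u\Z_{X,Y}}]=\det(I+K)_{L^2(\mathcal C)}$, where $K(v,v')=\sum_{n\ge1}\frac{E_n(v)}{v+n-v'}$.
\end{prop}

\subsection{Singular kernels}
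Our kernels will be singular at $v'=v+n$, so we need a variant of Hadamard's bound. Let
\[
D(v,v')=\max\Big(1,\ \max_{n\ge1}|v+n-v'|^{-1}\Big).
\]
Note that $D(v,v')=1$ if $\Re v'\le\Re v$, and that $\sup_{v'}\int e^{-|v|}D(v,v')^{3/2}d^2v<\infty$.

\begin{lem}\label{hadamard}
Let $K$ be a kernel on a planar set with $|K(v,v')|\le\mathsf w(v)D'(v,v')$, where $1\le D'\le D$. For a function $\xi\ge0$ put $\|\xi\|=\sup_{v'}\int\xi(v)\mathsf w(v)D'(v,v')^{3/2}d^2v$. Then
\[
\int\big|\det[K(v_i,v_j)]_{i,j=1}^l\big|\prod_{i=1}^l\xi_i(v_i)\,d^2v_i\le(2l)^{2l/3}\prod_{i=1}^l\|\xi_i\|.
\]
\end{lem}
\begin{proof}
By Hadamard's inequality the determinant is at most $F^{2/3}\prod_i\mathsf w(v_i)$, where
\[
F=\prod_i\sum_jD'(v_i,v_j)^{3/2}\le\prod_i\sum_j\Big(1+D'(v_i,v_j)^{3/2}\mathbf 1_{\Re v_j>\Re v_i}\Big).
\]
Expand the last product into $(2l)^l$ terms. In each term draw an arrow $i\to j$ for every factor $D'(v_i,v_j)^{3/2}$. At most one arrow leaves each $i$, and the term vanishes if the arrows form a cycle. Otherwise we can integrate out the variables one at a time, always choosing one with no incoming arrow. So, for $\mu=\prod_i\xi_i(v_i)\mathsf w(v_i)d^2v_i$, we have $\int F\,d\mu\le(2l)^l\prod\|\xi_i\|$. The total mass of $\mu$ is at most $\prod\|\xi_i\|$, and H\"older's inequality finishes the proof.
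\end{proof}

\subsection{Cutoffs}
Let $\mathbb U=\{\Re v>\max_d\omega_d\}$. A \emph{cutoff} is an eventually constant sequence of Lipschitz functions $1\ge q_1\ge q_2\ge\dots\ge0$, compactly supported in $\mathbb U$, such that, with $q_0=1$ and $p_n=q_{n-1}-q_n$,
\begin{equation}\label{regular}
p_n\ \text{vanishes near }\sigma_i-m\quad\text{for all }i\text{ and }0\le m<n.
\end{equation}
We use formal series $\sum_na_n(v)\tau^n$ in the shift $\tau$, with functions on $\mathbb U$ as coefficients and the rule $\tau a(v)=a(v+1)\tau$. Put $P=\sum_{n\ge1}p_n\tau^n$ and define $B_n$ by $\sum_nB_n\tau^n=(\db P)(1-P)^{-1}$. Explicitly,
\begin{equation}\label{Bn}
B_n(v)=\sum_{j\ge1}\ \sum_{k_1+\dots+k_j=n}\db p_{k_1}(v)\,p_{k_2}(v+k_1)\cdots p_{k_j}(v+k_1+\dots+k_{j-1}).
\end{equation}
One can view $p_k(z)$ as the probability of a step from $z$ to $z+k$ for a killed Markov chain. Summing over $j,k_2,\dots,k_j$ then gives the probability to visit $v+n$ from $v+k_1$, so $|B_n|\le\sum_k|\db p_k|$. The function $B_n$ is supported in $\operatorname{supp}q_1$ and, by \eqref{regular}, vanishes near the poles of $E_n$. If all $q_n$ are equal to one function $q$, then
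\begin{equation}\label{Bsimple}
B_n(v)=-\db q(v)\prod_{m=1}^{n-1}(1-q(v+m)).
\end{equation}

\begin{theo}\label{planar}
For every cutoff and every $u\in\mathbb C$,
\[
\E\big[e^{u\Z_{X,Y}}\big]=\det(I+K_u)_{L^2(\mathbb C)},\qquad K_u(v,v')=\frac1\pi\sum_{n\ge1}\frac{B_n(v)E_n(v)}{v+n-v'}.
\]
\end{theo}
\begin{proof}
Since $f(z)=O(1/z)$ at infinity, $\sum_n\sup|B_nE_n|$ converges locally uniformly in $u$. By Lemma \ref{hadamard} the determinant is an entire function of $u$. So is the left-hand side, as $0\le\Z_{X,Y}\le1$. Hence it is enough to compare the two sides as formal power series in $u$.

{\bfseries Step 1.} We show that the determinant does not depend on the cutoff. For $a_i=b_i(v)\tau^{n_i}$, with $n_i\ge1$ and $b_i$ bounded and compactly supported, define
\[
\langle a_1,\dots,a_l\rangle=\frac1{\pi^l}\int\prod_{i=1}^l\frac{b_i(v_i)\,d^2v_i}{v_i+n_i-v_{i+1}},\qquad v_{l+1}=v_1,
\]
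and extend by multilinearity. The bracket is cyclically symmetric. The integral converges absolutely, because at every point some denominator has modulus at least $1$ and the remaining factors can be integrated one after another. With $\cB=\sum_nB_nE_n\tau^n$, the cycle expansion of determinants gives
\begin{equation}\label{logdet}
\ln\det(I+K_u)=\sum_{l\ge1}\frac{(-1)^{l-1}}l\langle\cB^{(l)}\rangle,
\end{equation}
where $\cB^{(l)}$ stands for $l$ arguments equal to $\cB$. Each power of $u$ receives finitely many contributions.

For a compactly supported Lipschitz function $e$, the Cauchy-Pompeiu formula and partial fractions give
\[
\frac1\pi\int\frac{\db e(w)\,d^2w}{(z-w)(w-z')}=\frac{e(z)-e(z')}{z-z'}.
\]
Let $\cE=e\tau^n$ with $n\ge1$. Apply this with $z=v_l+n_l$ and $z'=v_1-n$, and shift $v_1$ by $n$ in the second term. We obtain
\begin{equation}\label{bracket}
\langle a_1,\dots,a_l,\db\cE\rangle=\langle a_1,\dots,a_l\cE\rangle-\langle\cE a_1,\dots,a_l\rangle\quad(l\ge1),\qquad\langle\db\cE\rangle=0.
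\end{equation}

Now join two cutoffs by a line segment, which consists of cutoffs, and denote the derivative along it by a dot. By \eqref{regular} the series $\cG=1-\sum_np_nE_n\tau^n$ has locally Lipschitz coefficients on $\mathbb U$. Since $E_{n+m}(v)=E_n(v)E_m(v+n)$, we have $\cB=-(\db\cG)\cG^{-1}$. The coefficients of $\cE=-\dot\cG\cG^{-1}$ are Lipschitz and compactly supported in $\mathbb U$, and direct differentiation gives
\[
\dot\cB=\db\cE+\cB\cE-\cE\cB.
\]
So the derivative of \eqref{logdet} is
\[
\sum_{l\ge0}(-1)^l\Big(\langle\cB^{(l)},\db\cE\rangle+\langle\cB^{(l)},\cB\cE-\cE\cB\rangle\Big).
\]
By \eqref{bracket} and cyclic symmetry, the first bracket with index $l$ equals the second bracket with index $l-1$, and it vanishes for $l=0$. The sum telescopes to zero.

{\bfseries Step 2.} Suppose that all $\sigma_i$ lie in a sufficiently short interval. Take $q_n=q$, where $q$ is radial about the middle of the interval, equals $1$ near the interval and has small support. Then $B_n=-\db q$. For $F$ holomorphic in an annulus containing the support of $\db q$, Green's formula gives $-\frac1\pi\int F\,\db q\,d^2v=\oint F\frac{dv}{2\pi\ii}$. So in this case the claim is Proposition \ref{small}.

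In general, take $q_n=q$ with $q=1$ near $J=[\min\sigma_i,\max\sigma_i]$. Keep $q$ fixed and let $(\sigma_0,\dots,\sigma_X)$ vary in $J^{X+1}$. By \eqref{Bsimple}, the Taylor coefficients in $u$ of the determinant are analytic in these variables. The moments of $\Z_{X,Y}$ are rational in them. By Step 1 the two agree when the $\sigma_i$ are close together, hence they agree everywhere.
\end{proof}

\section{$h$-functions and their level curves}\label{hSect}

From now on Assumption \ref{ass} holds. The model is invariant under a common shift of all parameters, so we assume that $\theta=0$. Then $\max_i\sigma_i=-\Delta$.

\subsection{Integral representations}
For $A>0$ define
\begin{equation}\label{hA}
h_A(z)=\Psi(A)+z\Psi_1(A)-\Psi(A+z)=\sum_{m\ge0}\frac{z^2}{(A+m)^2(A+m+z)},\qquad k_A=\Re h_A,
\end{equation}
\[
N(A)=\#\{j:-\rho_j\le A\}-\#\{i:-\sigma_i\le A\}-\#\{d\ge2:-\omega_d\le A\}.
\]
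The step function $N$ is supported in $[\Delta,\Delta+\kappa^{-1}]$ and $|N|\le Y$. Integrating by parts, we can write \eqref{crit} and \eqref{constants} as
\begin{equation}\label{critN}
\int N(A)\Psi_2(A)\,dA=0,\qquad 2\fs^3=-\int N(A)\Psi_3(A)\,dA.
\end{equation}
Let $A_*$ be the smallest of the numbers $-\rho_j$ at which $N\ge0$. Then
\begin{equation}\label{sign}
N(A)(A-A_*)\ge0\quad\text{for all }A,\qquad N\text{ is nondecreasing on }(A_*-\kappa,A_*+\kappa).
\end{equation}
Moreover, $\sigma_i\in[-A_*+\kappa,-\Delta]$ and $\omega_d\le-A_*-\kappa$.

On an interval of length $\kappa$ to the left of $A_*$ we have $N=-X-1$. To the right of $A_*$ we have $N\le Y-X-1$, with equality on an interval of length $\kappa$. Since $|\Psi_2|$ is decreasing, \eqref{critN} gives $Y-X-1\ge\kappa^2(X+1)$. Therefore
\begin{equation}\label{gap}
N\ge\lambda Y\ \text{ on an interval }J_0\subset[A_*+\kappa/2,\infty)\text{ of length }\kappa/2.
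\end{equation}

Fix $r\in\mathbb R$ and set $u=-\exp(\cI-r\fs)$. Define
\[
H(z)=\int N(A)h_A(z)\,dA,\qquad\phi=\Re H,\qquad\cH(z)=H(z)+\ln\frac{\Gamma(-\omega_1)e^{z\Psi(-\omega_1)}}{\Gamma(z-\omega_1)}-r\fs z.
\]
Another integration by parts shows that $e^{\cH(z)}=|u|^zg(0)/g(z)$, so
\begin{equation}\label{EnH}
E_n(v)=(-1)^ne^{\cH(v+n)-\cH(v)}.
\end{equation}
For $\Re z\ge-A_*$ the second derivative of $\cH-H$ is at most $\Psi_1(\kappa)$ in modulus. Hence in this half-plane
\begin{equation}\label{HH}
|\cH'(z)-H'(z)|\le\Lambda(|z|+\fs),\qquad|\cH(z)-H(z)+r\fs z|\le\Lambda|z|^2.
\end{equation}

The next lemma extends the results of \cite{BC17,Kor} on the third derivative and on the vertical line through the critical point.

\begin{lem}\label{Wlem}
There is a function $W\ge0$ such that $H(z)=z^3\int_\Delta^\infty\frac{W(t)\,dt}{(t+z)^2}$. Consequently:
\begin{itemize}
\item[(a)] $\fs>0$, and $H(z)=\frac13\fs^3z^3(1+O(|z|/\Delta))$ for $|z|\le\Delta/2$;
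\item[(b)] $|H'(z)|\le\Lambda\fs^3|z|^2$ if $|z|\le\Delta/2$ or $|\arg z|\le5\pi/6$;
\item[(c)] for $a\ge0$ the function $\phi(a+b\ii)$ is nonincreasing in $|b|$.
\end{itemize}
\end{lem}
\begin{proof}
Let $T(A,t)=\sum_{m\ge0,\,A+m>t}(A+m)^{-3}$. Since $\frac{z^2s}{s+z}=\int_0^s\frac{z^3dt}{(t+z)^2}$, the series \eqref{hA} gives
\[
H(z)=z^3\int_0^\infty\frac{W(t)\,dt}{(t+z)^2},\qquad W(t)=\int N(A)T(A,t)\,dA.
\]
By \eqref{critN}, $\int N(A)T(A,0)\,dA=0$. In particular $W(t)=0$ for $t<\Delta$.

The ratio $T(A,t)/T(A,0)$ is nondecreasing in $A$. Indeed, $(A+m')/(A+m)$ increases in $A$ for $m'<m$, so the share of any fixed tail of the series $\sum_m(A+m)^{-3}$ increases, and the tail $\{m:A+m>t\}$ itself grows with $A$. So by \eqref{sign}
\[
W(t)=\int N(A)T(A,0)\left(\frac{T(A,t)}{T(A,0)}-\frac{T(A_*,t)}{T(A_*,0)}\right)dA\ge0.
\]
The function $H$ is singular at $-\Delta$, so $W$ is not zero and $\fs^3=\frac12H'''(0)=3\int Wt^{-2}dt>0$. This gives (a), and (b) follows from
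\[
H'(z)=\int W(t)\frac{z^2(z+3t)}{(z+t)^3}\,dt.
\]
For $a\ge0$ and $b>0$ the function $t\mapsto\arg(z+t)$ is convex and decreasing. So $2\arg z+\arg(z+3t)-3\arg(z+t)$ lies in $[0,\pi]$, and $\partial_b\phi=-\Im H'\le0$.
\end{proof}

\subsection{Comparison of level curves}
We list some elementary properties of $k_A(z)$, where $z=a+b\ii$.
\begin{itemize}
\item[(k1)] On $(-A,\infty)$ the function $k_A$ is strictly convex, with minimum $k_A(0)=0$.
\item[(k2)] If $a>-A$ and $b>0$, then $\partial_bk_A=-\sum_{m\ge0}\frac{2b(A+a+m)}{|A+z+m|^4}<0$. Also $k_A\to-\infty$ as $b\to\infty$.
\item[(k3)] If $a\ge0$ and $b>0$, then $\partial_ak_A=\Psi_1(A)-\Re\Psi_1(A+z)>0$. Also $k_A\to+\infty$ as $a\to\infty$.
\item[(k4)] $k_A(z)-k_A(z+1)=\Re\frac1{A+z}-\Psi_1(A)$. In particular, $k_A(z)<k_A(z+1)$ if $a\le-A$ and $b>0$.
\item[(k5)] If $-1\le a\le-A$ and $b>0$, then $k_A(z)<0$.
\end{itemize}
For (k5), note that $\Re\Psi(A+z)\ge\Re\Psi(A+z+1)\ge\Psi(A+a+1)\ge\Psi(A)$, so $k_A(z)\le a\Psi_1(A)$. The key property is the following one; it is proved in Appendix \ref{app}.

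\begin{prop}\label{slope}
For $z\in\mathbb H$, the angle $\arg h_A'(z)\in(0,\pi)$ is strictly increasing in $A>\max(0,-\Re z)$.
\end{prop}

Write $k_*=k_{A_*}$, and call a point $z'$ \emph{admissible} if $\Re z'\le0$ or $k_*(z')\le0$. In the next two lemmas $A_*$ may be any positive number.

\begin{lem}\label{level}
Let $z,z'\in\mathbb H\cup\{0\}$, where $z'$ is admissible and $-\min(A,A_*)<\Re z<\Re z'$.
\begin{itemize}
\item[(i)] If $A>A_*$ and $k_*(z)\ge k_*(z')$, then $k_A(z)>k_A(z')$.
\item[(ii)] If $A<A_*$ and $k_*(z)\le k_*(z')$, then $k_A(z)<k_A(z')$.
\end{itemize}
\end{lem}
\begin{proof}
By admissibility, (k1) and (k2), we have $k_*(a)\ge k_*(z')$ for all $a\in[\Re z,\Re z']$, with equality possible only at $a=0$. So over this interval the level set of $k_*$ through $z'$ is a continuous graph $b=\gamma(a)$, which lies in $\mathbb H$ except possibly for the point $0$. Its slope is $\cot\arg h'_{A_*}$. Along the graph
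\[
\frac{d}{da}k_A=\Im h_A'\cdot\big(\cot\arg h_A'-\cot\arg h'_{A_*}\big).
\]
By Proposition \ref{slope} this is negative for $A>A_*$ and positive for $A<A_*$. The point $z$ lies weakly below the graph in case (i) and weakly above it in case (ii). It remains to apply (k2).
\end{proof}

The restriction $\Re z>-A$ in (ii) can be removed by taking unit steps to the right.

\begin{lem}\label{orbit}
Let $z\in\mathbb H$ with $-A_*<\Re z<0$, and let $z'$ be either $0$ or an admissible point of $z+\mathbb Z_{>0}$. Suppose that $\ve\ge0$ and
\[
k_*(z+m)\le k_*(z')+\ve\qquad\text{for all }m\ge0\text{ with }\Re(z+m)<\Re z'.
\]
If $A_*,|z|,|z'|$ are bounded and $\ve/\Im z$ is sufficiently small, then $k_A(z)\le k_A(z')+\Lambda\ve(\Im z)^{-3}$ for all $A<A_*$.
\end{lem}
\begin{proof}
Let $w$ be the first of the points $z,z+1,\dots$ with $\Re w>-A$. By (k4), $k_A$ increases along these points up to $w$. If $\Re w\ge\Re z'$ and $z'\ne0$, this already proves the claim. If $\Re w\ge0$ and $z'=0$, then $k_A(z)\le k_A(w-1)<0$ by (k5).

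In the remaining case $\Re w<\Re z'$. On the unit segment above $w$ we have $-\partial_bk_*\ge\lambda\Im z$, by the term $m=1$ in (k2), and $|\partial_bk_A|\le\Lambda(\Im z)^{-2}$. So we can move $w$ up by at most $\Lambda\ve/\Im z$ to achieve $k_*(w)\le k_*(z')$, changing $k_A(w)$ by at most $\Lambda\ve(\Im z)^{-3}$. Now apply Lemma \ref{level}(ii).
\end{proof}

We also record that for $w\in\mathbb H$
\begin{equation}\label{right}
\phi(w)\le0\qquad\text{if }\Re w\ge0\text{ and }k_*(w)\le0.
\end{equation}
Indeed, by Lemma \ref{Wlem}(c) we may move $w$ down until $k_*(w)=0$. Then either $w=0$, or Lemma \ref{level} with $z=0$, $z'=w$ and \eqref{sign} give $N(A)k_A(w)\le0$ for all $A$.

\section{Limit theorem}\label{limitSect}

\subsection{Overview}
Since $\fs\to\infty$ and $F_{GUE}$ is continuous, Theorem \ref{main} follows once we show that for every $r$
\begin{equation}\label{goal}
\E\big[e^{u\Z_{X,Y}}\big]\to F_{GUE}(r),\qquad u=-\exp(\cI-r\fs).
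\end{equation}
In this subsection we reduce \eqref{goal} to three conditions on a cutoff. Suitable cutoffs are constructed in the next two subsections.

We first sum the part of a string lying to the right of the critical point. For $a>0$ put
\[
\mathsf K_a(v,v')=\frac1{2\pi\ii}\int_{a-\ii\infty}^{a+\ii\infty}\frac{-\pi}{\sin\pi(w-v)}\,\frac{e^{\cH(w)-\cH(v)}}{w-v'}\,dw.
\]

\begin{lem}\label{tail}
For $\Re v<0$ and $\Re v'\le0$,
\[
\Big|\sum_{n:\ \Re(v+n)\ge0}\frac{E_n(v)}{v+n-v'}\Big|\le\Lambda\fs\,e^{2|\Im v|}\,\big|e^{-\cH(v)}\big|\,D(v,v').
\]
If $\Re v\ge-\frac12$, the sum equals $\mathsf K_{1/\fs}(v,v')$ and the factor $D$ can be omitted.
\end{lem}
\begin{proof}
For $0\le\Re w\le2/\fs$, Lemma \ref{Wlem}(a),(c) gives $\phi(w)\le\Lambda$. The Weierstrass product for $1/\Gamma$ then yields, with $b=\Im w$,
\[
|e^{\cH(w)}|\le\Lambda\prod_{m\ge0}\Big(1+\frac{b^2}{(m-\omega_1)^2}\Big)^{1/2}\le\Lambda e^{2|b|}.
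\]
Choose $a\in\{1/\fs,2/\fs\}$ at distance at least $1/(2\fs)$ from $\Re v+\mathbb Z$. If $\Re v\ge-\frac12$, take $a=1/\fs$. Move the line of integration to $+\infty$, which is allowed by Stirling's formula for $1/g$, as in \cite[Proposition 7.5]{Kor}. By \eqref{EnH}, $\mathsf K_a$ equals the sum of the terms with $\Re(v+n)>a$. At most one term remains, and it obeys the stated bound. There is no such term if $\Re v\ge-\frac12$.

On the line $\Re w=a$ we have $|\sin\pi(w-v)|\ge\lambda(\fs^{-1}+|b-\Im v|)e^{2|b-\Im v|}$. So the integrand is at most
\begin{equation}\label{majorant}
\frac{\Lambda e^{2|\Im v|}|e^{-\cH(v)}|}{(\fs^{-1}+|b-\Im v|)(\fs^{-1}+|b-\Im v'|)},
\end{equation}
and the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\begin{prop}\label{criterion}
Fix $\delta\in(0,\frac14]$ and $\psi\in(\frac\pi2,\frac{5\pi}6)$. Suppose that each model of the sequence has a cutoff supported in $\{\Re v\le0\}$, with the following properties.
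\begin{itemize}
\item[(A)] For $|v|\le\delta$ we have $B_n=-\db q_1$ for all $n$. Also $\int_{|v|\le s}|\nabla q_1|\,d^2v\le\Lambda s$ for $s\le\delta$, and $q_1(v/\fs)\to\mathbf 1_{|\arg v|>\psi}$ almost everywhere.
\item[(B)] If $|v|\le\delta$ and $\nabla q_1(v)\ne0$, then $\Re\cH(v)\ge\fs|v|-\Lambda$.
\item[(C)] For $|v|>\delta$ and $\Re v'\le0$ we have $|K_u(v,v')|\le o(1)\,e^{-|v|}D(v,v')$, uniformly in $v,v'$.
\end{itemize}
Then \eqref{goal} holds.
\end{prop}
\begin{proof}
For $|v|\le\delta$ we have $K_u(v,v')=-\frac1\pi\db q_1(v)\,\mathsf K_{1/\fs}(v,v')$. So Lemma \ref{hadamard} applies on $\{\Re v\le0\}$, with $\mathsf w=\Lambda\fs|\nabla q_1|e^{-\fs|v|}$ and $D'=1$ for $|v|\le\delta$, and with $\mathsf w=o(1)e^{-|v|}$ and $D'=D$ otherwise.

Let $\xi:\mathbb C\to[0,1]$ be continuous, equal to $1$ for $|v|\le L$ and to $0$ for $|v|\ge2L$. By (A),
\[
\|1\|\le\Lambda,\qquad\|1-\xi(\fs\,\cdot)\|\le\Lambda(1+L)e^{-L}+o(1).
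\]
Hence the $l$-th term of the Fredholm series is at most $\Lambda^l(2l)^{2l/3}/l!$, which is summable. Moreover, inserting $\prod_i\xi(\fs v_i)$ into this term changes it by an amount that is arbitrarily small for large $L$. It remains to find the limit of each truncated term.

Rescale $v,v',w$ by $\fs$. By Lemma \ref{Wlem}(a), \eqref{HH} and $\fs\min(1,\Delta)\to\infty$, we have $\cH(z/\fs)\to z^3/3-rz$ locally uniformly. Using \eqref{majorant} for dominated convergence, we get
\[
\fs^{-1}\mathsf K_{1/\fs}\Big(\frac v\fs,\frac{v'}\fs\Big)\to K_\infty(v,v')=\frac1{2\pi\ii}\int_{1-\ii\infty}^{1+\ii\infty}\frac{e^{w^3/3-rw}}{e^{v^3/3-rv}}\frac{dw}{(v-w)(w-v')},
\]
locally uniformly for $\Re v,\Re v'\le0$. By (A), the measures $-\frac1\pi\db[q_1(v/\fs)]\,d^2v$ have locally bounded total variation. They converge as distributions, and therefore against continuous compactly supported functions, to $\frac{dv}{2\pi\ii}$ on the upward oriented wedge $\mathcal D=\{\arg v=\pm\psi\}$.

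Letting $L\to\infty$, we conclude from Theorem \ref{planar} that $\E[e^{u\Z_{X,Y}}]\to\det(I+K_\infty)_{L^2(\mathcal D)}$. This determinant does not depend on $\psi$ by Cauchy's theorem. It equals $F_{GUE}(r)$ by \cite[Lemma 8.6]{BCF}; see also \cite[Section 8.4, Step 3]{Kor}.
\end{proof}

\subsection{Kernel estimates: bounded $\Delta$}\label{bounded}
Suppose that $\Delta$ is bounded along the sequence, and allow the constants to depend on the bound. Then $\kappa\le A_*\le\Lambda$. By \eqref{crit}, $\Delta^{-2}\le\sum_i\Psi_1(-\sigma_i)\le\Lambda Y$, and so $\sum_i|\Psi_2(-\sigma_i)|\le\Lambda Y/\Delta$. Thus
\begin{equation}\label{sizes}
\Delta\ge\lambda Y^{-1/2},\qquad\fs\le\Lambda Y^{1/2},\qquad Y\to\infty.
\end{equation}

{\bfseries Step 1: the cutoff.} Put $\ve_1=Y^{-3}$ and $\ve_2=Y^{-10}$. For $z=a+b\ii$ let $\hat z=a+\max(|b|,\ve_1)\ii$, and define the locally Lipschitz function
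\[
R(z)=\begin{cases}k_*(\hat z),&\Re z\le0,\\ \min(k_*(\hat z),0),&\Re z\ge0.\end{cases}
\]
With $\chi(s)=\max(0,\min(s,1))$, set
\[
q_n(v)=\chi\Big(\ve_2^{-1}\big(R(v)-\max_{1\le m\le n}R(v+m)\big)\Big).
\]
Up to smoothing, the associated chain steps from $v$ to the first point $v+n$ at which $R$ exceeds $R(v)$.

Call $z$ \emph{terminal} if $\Re z\ge0$ and $R(z)=0$, and let $n_0=n_0(v)$ be the least $n\ge1$ for which $v+n$ is terminal. By (k3) all later points are terminal too. If $q_1(v)>0$, then $z=\hat v$ satisfies
\begin{equation}\label{support}
k_*(z)\ge k_*(z+1),\qquad\text{or}\qquad k_*(z)\ge0\ \text{ and }\ -1\le\Re z\le0.
\end{equation}
By (k2)--(k5), for $z\in\mathbb H$ condition \eqref{support} forces $-A_*<\Re z<0$ and $\Im z\le\Lambda$. So the $q_n$ are supported in a bounded part of $\mathbb U\cap\{\Re v\le0\}$, on which $n_0\le\Lambda$. Their Lipschitz constants are at most $Y^\Lambda$, hence $|B_n|\le Y^\Lambda$.

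Consider the following neighborhood of the points $\sigma_i$:
\[
\mathcal S=\{z:\ |\Im z|\le\ve_1,\ -A_*+\kappa/2\le\Re z\le-\Delta/2\}.
\]
For $z\in\mathcal S$ and $m\ge1$, (k1) and \eqref{sizes} give $R(z)-R(z+m)\ge\lambda\Delta^2-\Lambda\ve_1^2>\ve_2$. Hence $p_n(v)=0$ whenever $v+m\in\mathcal S$ for some $0\le m<n$. So $(q_n)$ is a cutoff, and by \eqref{Bn}
\begin{equation}\label{avoid}
B_n(v)\ne0\quad\Longrightarrow\quad v+m\notin\mathcal S\ \text{ for }0\le m<n.
\end{equation}

{\bfseries Step 2: the support of $B_n$.} If $p_k(z)\ne0$, then $R(z+k)>R(z+m)$ for $1\le m<k$, and $R(z+k)>R(z)-\ve_2$. In particular the chain cannot jump over a terminal point, while from a terminal point it makes a unit step. So $B_n=B_{n_0}$ for $n\ge n_0$. We claim that for $n\le n_0$
\begin{equation}\label{tie}
B_n(v)\ne0\quad\Longrightarrow\quad R(v+m)\le R(v)\le R(v+n)+\Lambda\ve_2\ \text{ for }1\le m\le n.
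\end{equation}
The second inequality follows from \eqref{Bn}, since each of the at most $n_0$ steps lowers $R$ by less than $\ve_2$.

For the first one, let $Q=\sum_{k\ge0}q_k\tau^k$. Then $1-P=Q(1-\tau)$, so $\sum_nB_n\tau^n=-(\db Q)Q^{-1}$. Thus $B_n(v)$ is also a signed sum of products $\db q_{k_1}(v)q_{k_2}(v+k_1)\cdots$ with $k_1+k_2+\dots=n$. In a nonzero product all the $q$'s involved are positive, and $q_k(z)>0$ means that $R(z)>R(z+m)$ for $1\le m\le k$. This proves \eqref{tie}.

{\bfseries Step 3: condition (C).} Fix any $\delta\in(0,\frac14]$; the constants in this step may depend on it. Let $|v|>\delta$, $n\le n_0$ and $B_n(v)\ne0$. Put $z=\hat v$. Put $z'=z+n$ if $n<n_0$, and $z'=0$ if $n=n_0$. Then $z'$ is admissible and $k_*(z')=R(v+n)$. We show that
\begin{equation}\label{gain}
\phi(z)-\phi(z')=\int N(A)\big(k_A(z)-k_A(z')\big)\,dA\ge\lambda Y.
\end{equation}
By \eqref{tie}, Lemma \ref{level}(i) shows that the integrand is nonnegative for $A>A_*$. Lemma \ref{orbit} shows that for $A<A_*$ it is at least $-\Lambda Y\ve_2\ve_1^{-3}\ge-\Lambda$. In view of \eqref{gap}, it is enough to prove that $k_A(z)-k_A(z')\ge\lambda$ for $A\in J_0$.

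If this fails, then along a subsequence $(A_*,A,z,z')$ converges to a point, denoted by the same letters, with $k_A(z)\le k_A(z')$, $A\ge A_*+\kappa/2$ and $|z|\ge\delta$. There are two cases.
\begin{itemize}
\item If $\Im z>0$, then \eqref{support}, the admissibility of $z'$ and the inequality $k_*(z)\ge k_*(z')$ pass to the limit. So $-A_*<\Re z<\Re z'$, and we contradict Lemma \ref{level}(i).
\item If $z$ is real, then $z'$ is real and admissible. So $-A_*\le z<z'\le0$, and we contradict (k1).
\end{itemize}
This proves \eqref{gain}.

Next we return from $z$ to $v$. By conjugation symmetry only the case $|\Im v|<\ve_1$ needs an argument. Replacing $z$ by $v$ can only decrease the factors $|z+m-\rho_j|$. By \eqref{avoid} and \eqref{sizes}, the points $v+m$ with $m<n$ are at distance at least $\lambda Y^{-1/2}$ from the poles of $f$. Hence
\[
|E_n(v)|\le e^{\Lambda Y^2\ve_1^2}|E_n(z)|\le2|E_n(z)|.
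\]
If $B_{n_0}(v)\ne0$, the same bound holds for all $n\ge1$. Letting $n\to\infty$ and using Stirling's formula, we then also get $|e^{-\cH(v)}|\le2|e^{-\cH(z)}|$.

Now write, with $e_n=E_n(v)/(v+n-v')$,
\[
\pi K_u(v,v')=\sum_{n<n_0}B_n(v)e_n+B_{n_0}(v)\sum_{n:\ \Re(v+n)\ge0}e_n-B_{n_0}(v)\sum_{n<n_0:\ \Re(v+n)\ge0}e_n.
\]
By \eqref{HH} and \eqref{sizes}, $\cH-H=o(Y)$ at all the points involved. The first sum is bounded using \eqref{EnH} and \eqref{gain}. If $B_{n_0}(v)\ne0$, then $\phi(z)\ge\lambda Y$ by \eqref{gain}. In this case the second sum is bounded by Lemma \ref{tail}, and the third one by \eqref{EnH} and \eqref{right}. Altogether $|K_u(v,v')|\le Y^\Lambda e^{-\lambda Y}D(v,v')$, which gives (C).

{\bfseries Step 4: conditions (A) and (B).} Uniformly for $A$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{taylor}
h_A(z)=\tfrac12|\Psi_2(A)|z^2-\tfrac16\Psi_3(A)z^3+O(z^4),\qquad z\to0.
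\end{equation}
Let $\delta$ be small and $|v|\le\delta$. Then $n_0=1$, so $q_1=\chi(R/\ve_2)$ and $B_n=-\db q_1$ for all $n$. By \eqref{taylor} and \eqref{sizes}, $q_1(v/\fs)\to\mathbf 1_{|\arg v|>3\pi/4}$ almost everywhere.

If $\nabla q_1(v)\ne0$, then $0<R(v)<\ve_2$. So $\Re v<0$, and the series \eqref{hA} shows that $|\Re v|\ge\Im\hat v$. By \eqref{taylor}, $\partial_aR\le-\lambda|\hat v|$ and $|\nabla R|\le\Lambda|\hat v|$ at such points. Thus $|\nabla q_1|\le-\Lambda\partial_aq_1$, and integrating over horizontal chords completes the proof of (A).

For (B) we may assume $\Im v\ge0$. By (k2) there is a point $w\in\mathbb H$ directly above $v$ with $k_*(w)=0$ and $|w-v|\le2\ve_1$. By \eqref{taylor},
\[
\arg w=\tfrac{3\pi}4+O(\delta),\qquad\Re w^2=\tfrac13\varpi(A_*)\Re w^3+O(|w|^4),\qquad\text{where }\varpi=\Psi_3/|\Psi_2|.
\]
Lemma \ref{Wlem}(b) and \eqref{sizes} give $\phi(v)=\phi(w)+o(1)$. By Lemmas \ref{level} and \ref{orbit} with $z'=0$ and $\ve=0$, we have $N(A)k_A(w)\ge0$ for all $A$. We bound this product from below in two ranges of $A$.

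First, $\varpi'<0$ by the Cauchy-Schwarz inequality. So for $A\in J_0$ and small $\delta$
\[
k_A(w)=\tfrac16|\Psi_2(A)|\big(\varpi(A_*)-\varpi(A)\big)\Re w^3+O(|w|^4)\ge\lambda|w|^3.
\]
Second, let $A\le a_0$, where $a_0<\kappa$ is a sufficiently small constant. Since $\Re w^2$ and $k_{A+1}(w)$ are $O(|w|^3)$ and $\Re w\le-|w|/2$,
\[
k_A(w)=\frac{A\Re w^2+|w|^2\Re w}{A^2|A+w|^2}+k_{A+1}(w)\le-\frac{|w|^3}{8A^2(A+|w|)^2}.
\]
Recall that $N(A)=0$ for $A<\Delta$. Using \eqref{gap} and then \eqref{critN}, we obtain
\[
\phi(w)\ge\frac{\lambda|w|^3}{(1+|w|/\Delta)^2}\Big(Y+\int_0^{a_0}\frac{|N(A)|}{A^4}\,dA\Big)\ge\frac{\lambda\fs^3|w|^3}{(1+|w|/\Delta)^2}\ge\lambda\fs|w|\min(\fs|w|,\fs\Delta)^2.
\]
As $\fs\Delta\to\infty$, this and \eqref{HH} imply (B).

\subsection{Kernel estimates: large $\Delta$}\label{large}
Now suppose that $\Delta\to\infty$. In this regime $H$ has an explicit limit, and a single function $q$ is enough.

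{\bfseries Step 1: asymptotics of $H$.} Put $\mathsf m=\int N(A)(A-A_*)\,dA$. By \eqref{sign} and \eqref{gap}, $\lambda Y\le\mathsf m\le\Lambda Y$. For any function $F$, \eqref{critN} gives
\[
\int NF\,dA=\int N(A)|\Psi_2(A)|\Big(\frac{F(A)}{|\Psi_2(A)|}-\frac{F(A_*)}{|\Psi_2(A_*)|}\Big)dA.
\]
So if $(F/|\Psi_2|)'=(1+o(1))L$ on $[\Delta,\Delta+\kappa^{-1}]$, then \eqref{sign} yields $\int NF\,dA=(1+o(1))\mathsf m\Delta^{-2}L$. For $F=\Psi_1$ we have $L=1$.

Next take $F(A)=h_A'(z)$, and write $A=s\Delta$, $z=\zeta\Delta$. The holomorphic functions $-\Delta^{-1}h_A'(z)/\Psi_2(A)$ converge to $s\zeta/(s+\zeta)$, uniformly for $\zeta$ in a compact subset of $\mathbb C\setminus(-\infty,-1]$ and complex $s$ near $1$. Their $s$-derivatives vanish to second order at $\zeta=0$. By Cauchy's estimates we may take $L=\zeta^2/(1+\zeta)^2$, uniformly on such compact sets, including near $\zeta=0$. Comparing with Lemma \ref{Wlem}(a), we get
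\begin{equation}\label{bessel}
\fs^3\sim\frac{\mathsf m}{\Delta^4},\qquad\int N\Psi_1\,dA\sim\frac{\mathsf m}{\Delta^2},\qquad H'(z)=(1+o(1))\frac{\fs^3z^2}{(1+z/\Delta)^2}.
\end{equation}

{\bfseries Step 2: the cutoff.} Let $\mathcal P$ be the convex pentagon with vertices $0$, $\Delta(-\frac1{2\sqrt3}\pm\frac\ii2)$ and $-A_*\pm\frac\Delta2\ii$. For all $n$ put
\[
q_n=q=\min\big(1,\ \fs^2\operatorname{dist}(v,\mathbb C\setminus\mathcal P)\big).
\]
This is a cutoff. By \eqref{Bsimple}, $|B_n|\le\fs^2$, the functions $B_n$ are supported within $\fs^{-2}$ of $\partial\mathcal P$, and $B_n(v)$ does not depend on $n$ once $\Re(v+n)\ge0$. Condition (A) holds with $\delta=\frac14$ and $\psi=\frac{2\pi}3$. By symmetry we only consider $\Im v>0$.

{\bfseries Step 3: the slanted and the top sides.} Let $\mathcal Z$ be the union of the segment $[-1,0]+\frac\ii2$ and the triangle with vertices $0$, $\frac\ii2$, $-\frac1{2\sqrt3}+\frac\ii2$. On the triangle $0\le\arg(1+\zeta)\le\frac\pi5$, and on all of $\mathcal Z\setminus\{0\}$ we have $\frac{3\pi}{10}\le\arg\frac\zeta{1+\zeta}\le\frac{2\pi}3$. So \eqref{bessel} gives
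\[
\partial_a\phi(z)\le-\lambda\fs^3|z|^2\quad\text{within distance }o(|z|)\text{ of }\Delta\mathcal Z,
\]
\[
\Re\big(e^{2\pi\ii/3}H'(z)\big)\ge\lambda\fs^3|z|^2\quad\text{on the slanted side.}
\]
Integrate from $0$ along $\partial\mathcal P$, and use $|H'|\le\Lambda\fs^3|z|^2$ to move off the boundary. For $v$ within $\fs^{-2}$ of the slanted or the top side we obtain
\[
\phi(v)\ge\lambda\fs^3|v|^3-\Lambda.
\]
Together with \eqref{HH} this proves (B).

Let in addition $|v|>\frac14$. The horizontal segment from $v$ to the imaginary axis lies within $o(|v|)$ of $\Delta\mathcal Z$, and $|z|\ge\lambda|v|$ on it. So by \eqref{HH}
\[
|E_n(v)|\le e^{-\lambda\fs^3|v|^2n}\ \text{ if }\Re(v+n)<0,\qquad|e^{-\cH(v)}|\le e^{-\lambda\fs^3|v|^3}.
\]
With Lemma \ref{tail} this gives $|K_u(v,v')|\le e^{-\lambda\fs^3|v|^2}D(v,v')$, which is (C) for such $v$.

{\bfseries Step 4: the left side.} The remaining points $v=a+b\ii$ satisfy $|a+A_*|\le\fs^{-2}$, $b\le\Delta/2$ and $q(v+1)=1$. So only $B_1(v)$ can be nonzero. By (k4),
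\[
\phi(v+1)-\phi(v)=\int N\Psi_1\,dA-\int N(A)\frac{A+a}{(A+a)^2+b^2}\,dA.
\]
In the last integral, the window $|A+a|\le\fs^{-2}$ gives a nonnegative contribution, because $N$ is nondecreasing there and the fraction is odd in $A+a$. Outside the window $N(A)(A+a)\ge0$. Hence the last integral is at least
\[
\frac{\mathsf m-\Lambda Y\fs^{-2}}{\Lambda+\Delta^2/4}=(4-o(1))\frac{\mathsf m}{\Delta^2}.
\]
By \eqref{bessel}, $\phi(v+1)-\phi(v)\le-2\fs^3\Delta^2$. So $|E_1(v)|\le e^{-\fs^3\Delta^2}$ by \eqref{HH}. Since $|v|\le2\Delta$, this completes the proof of (C).

\subsection{Proof of Theorem \ref{main} and its corollaries}
\begin{proof}[Proof of Theorem \ref{main}]
Every subsequence has a further subsequence along which $\Delta$ is bounded or tends to infinity. Along it, the conditions of Proposition \ref{criterion} hold by Section \ref{bounded} or Section \ref{large} respectively. This proves \eqref{goal}.
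\end{proof}

\begin{proof}[Proof of Corollary \ref{conjcor}]
Assumption \ref{ass} holds because the parameters take finitely many values. Near the given $\theta$, the left-hand side of \eqref{crit} equals $t\Phi+O(1)$, together with its derivative, where $\Phi$ is an analytic function independent of $t$. The definitions of $x,y,c$ give $\Phi(\theta)=0$ and $\Phi'(\theta)=-2c^3\ne0$. So \eqref{crit} has a solution $\theta+O(t^{-1})$. For this solution $\cI=It+O(1)$, $\fs^3=c^3t+O(1)$, and $\Delta$ is bounded away from $0$. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{homcor}]
Here $\Delta=\theta$, and \eqref{crit} reads
\[
\frac{X+1}Y=\frac{\Psi_1(\theta+\alpha)-\Psi_1(\theta+\alpha+\beta)}{\Psi_1(\theta)-\Psi_1(\theta+\alpha+\beta)}.
\]
The right-hand side is an increasing bijection from $(0,\infty)$ to $(0,p)$ \cite[Proposition 8.1]{Kor}. As $\theta\to0$ it is of order $\theta^2$, and $\fs^3\sim(X+1)\theta^{-3}$. As $\theta\to\infty$ it equals $p(1-\alpha\theta^{-1}+O(\theta^{-2}))$, and $\fs^3$ is of order $Y\theta^{-4}$ by \eqref{bessel}. In between, $\fs^3/Y$ is a positive continuous function of $\theta$. Hence, up to constant factors, $(\fs\min(1,\Delta))^3$ equals
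\[
\min\big(X+1,\ (pY-X-1)^4Y^{-3}\big),
\]
which tends to infinity.
\end{proof}

\appendix
\section{Computations for Proposition \ref{slope}}\label{app}

By (k2), $\Im h_A'(z)>0$ when $w=A+z$ lies in the quadrant $\Re w>0$, $\Im w>0$. We have
\[
\partial_A\arg h'_A(z)=J(w),\qquad J(w)=\Im\frac{\Psi_2(A)-\Psi_2(w)}{\Psi_1(A)-\Psi_1(w)}.
\]
So we need to show that $J>0$ in this quadrant, for each fixed $A>0$.

The function $J$ is harmonic in the quadrant and continuous up to its boundary, except at $0$. Indeed, the only zero of the denominator in the closed quadrant is the simple zero $w=A$, where the numerator vanishes too. The function $J$ vanishes on the positive real axis and tends to $0$ at infinity. Near $0$ the fraction equals $-2/w+O(w)$, so $\liminf_{w\to0}J\ge0$. By the minimum principle it is enough to prove that $J(b\ii)>0$ for $b>0$.

Write $\Psi_1(b\ii)=-U(b)-V(b)\ii$. The reflection formula and the series for $\Psi_1$ give
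\[
U=\frac1{2b^2}+\frac{\pi^2}{2\sinh^2\pi b},\qquad V=\sum_{n\ge1}\frac{2nb}{(n^2+b^2)^2}.
\]
Since $\Psi_2(b\ii)=-V'+U'\ii$, the sign of $J(b\ii)$ is the sign of
\[
V|\Psi_2(A)|-U'\Psi_1(A)-UU'-VV'.
\]
The first two terms are positive, and $-UU'>\frac1{2b^5}$. Mathieu's inequality states that $V<1/b$; its standard proof is to sum the bounds
\[
\frac{2n}{(n^2+b^2)^2}<\frac1{n(n-1)+b^2}-\frac1{n(n+1)+b^2}.
\]
So it remains to check that $b^4V'\le\frac12$.

We have $V'=\sum_{n\ge1}G(n)$, where
\[
G(s)=2\Re(s+b\ii)^{-3}=\frac{2s(s^2-3b^2)}{(s^2+b^2)^3}.
\]
As $G(0)=0$ and $|G''(s)|\le24(s^2+b^2)^{-5/2}$, the trapezoid rule gives
\[
V'\le\int_0^\infty G\,ds+\frac18\int_0^\infty|G''|\,ds\le-\frac1{b^2}+\frac2{b^4}.
\]
This settles the case $b^2\ge\frac32$. Let $b^2\le\frac32$. The maximum of $b^4(n^2-3b^2)$ over $b$ is $4n^6/243$, so $b^4G(n)\le8n/243$. We use this for $n=1,2$. For $n\ge3$ we use $G(n)\le2n^{-3}$ and $\sum_{n\ge3}n^{-3}\le\int_{5/2}^\infty s^{-3}ds=\frac2{25}$. Then
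\[
b^4V'\le\frac{24}{243}+2\cdot\frac94\cdot\frac2{25}<\frac12.
\]
This proves Proposition \ref{slope}.\qed

\begin{thebibliography}{GRSZ26}

\bibitem[BC17]{BC17} G. Barraquand, I. Corwin, \emph{Random-walk in Beta-distributed random environment}, Probab. Theory Related Fields 167 (2017), 1057--1116.

\bibitem[BCD20]{BCD} G. Barraquand, I. Corwin, E. Dimitrov, \emph{Fluctuations of the log-gamma polymer free energy with general parameters and slopes}, arXiv:2012.12316.

\bibitem[BLD20]{BLD} G. Barraquand, P. Le Doussal, \emph{Moderate deviations for diffusion in time dependent random media}, J. Phys. A 53 (2020).

\bibitem[BR19]{BR} G. Barraquand, M. Rychnovsky, \emph{Large deviations for sticky Brownian motions}, arXiv:1905.10280.

\bibitem[BGO23]{BGO} M. Bertola, T. Grava, G. Orsatti, \emph{Integrable operators, $\bar\partial$-problems, KP and NLS hierarchy}, arXiv:2307.13119.

\bibitem[BoC14]{BC14} A. Borodin, I. Corwin, \emph{Macdonald processes}, Probab. Theory Related Fields 158 (2014), 225--400.

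\bibitem[BCF14]{BCF} A. Borodin, I. Corwin, P. Ferrari, \emph{Free energy fluctuations for directed polymers in random media in $1+1$ dimension}, Comm. Pure Appl. Math. 67 (2014), 1129--1214.

\bibitem[DDP23]{DDP} S. Das, H. Drillick, S. Parekh, \emph{KPZ equation limit of random walks in random environments}, preprint, 2023.

\bibitem[GRSZ26]{GRSZ} P. Groisman, A. F. Ram\'irez, S. Saglietti, S. Zaninovich, \emph{A universality property for large deviations of RWRE close to the axis}, arXiv:2601.19024.

\bibitem[Kor21]{Kor} S. Korotkikh, \emph{Hidden diagonal integrability of $q$-Hahn vertex model and Beta polymer model}, Probab. Theory Related Fields 184 (2022); arXiv:2105.05058.

\bibitem[LDT17]{LDT} P. Le Doussal, T. Thiery, \emph{Diffusion in time-dependent random media and the Kardar-Parisi-Zhang equation}, Phys. Rev. E 96 (2017).

\bibitem[MM06]{MM} K. T.-R. McLaughlin, P. D. Miller, \emph{The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights}, Int. Math. Res. Pap. (2006).

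\bibitem[OPR21]{OPR} G. Oviedo, G. Panizo, A. F. Ram\'irez, \emph{Second order cubic corrections of large deviations for perturbed random walks}, arXiv:2108.02877.

\bibitem[TW94]{TW94} C. A. Tracy, H. Widom, \emph{Level-spacing distributions and the Airy kernel}, Comm. Math. Phys. 159 (1994), 151--174.

\end{thebibliography}

\end{document}
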